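\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\begin{frontmatter}
\title{A Short Proof of Kinetic Relaxation for Isentropic Flow on Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Holle proved that a vector-valued BGK model on a network with a general nonlinear coupling function has global solutions, and that these relax to entropy solutions of the isentropic gas equations which inherit entropy flux inequalities at the junction. We give a simpler proof of both theorems under the same hypotheses. Each kinetic entropy is bounded above by the solution of a linear transport equation. This one comparison yields the a priori bounds, the maximum principle, the dissipation estimate and the inequalities at the junction, and no renormalization is needed. The BGK solution comes from a single fixed point for density and momentum. The required properties of the kinetic entropies are proved directly from their definition.
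\end{abstract}
\end{frontmatter}

\section{Introduction}
Gas flow in a network is described by one copy of the isentropic Euler equations for each pipeline, together with a condition that couples these copies at the junction; see the survey \cite{BCGHP}. Front tracking gives solutions for data of small total variation \cite{CHS}. For large bounded data, Holle \cite{Ho} obtained solutions as limits of a BGK model in which the pipelines are coupled by a general nonlinear map. In the limit, the coupling takes the form of inequalities for entropy fluxes, in the spirit of Dubois and LeFloch \cite{DuLe}. This approach was later used to derive new coupling conditions \cite{HHW}. Our purpose is to give a simpler proof of the two main theorems of \cite{Ho}.

\medskip
The BGK model is due to Bouchut \cite{Bo99}. Berthelin and Bouchut constructed its solutions \cite{BB00} and justified the relaxation limit on the line \cite{BB02a} and on the half-line \cite{BB02b}. The proof in \cite{Ho}, which is the only one we know for networks, builds on these three papers. Its existence part works on finite time intervals with two sets of kinetic functions, one weakly compact and the other defined by a transport equation with source in the first. Its relaxation part differentiates the kinetic entropies along the solution. This requires a vector-valued form of the renormalization theorem of \cite{Bo01}, the regularity and convexity theory of kinetic entropies from \cite{BB02a}, and two further convergence results from \cite{BB02a}. The traces come from the theory of divergence-measure fields \cite{ChFr}.

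\medskip
We replace these ingredients by three elementary arguments.
\begin{enumerate}[label=(\arabic*)]
\item \emph{A linear majorant.} We apply the kinetic entropy to the data and to the source of the BGK equation, and solve the resulting linear equation. Its solution lies above the kinetic entropy and agrees with it on the inflow boundary. All entropy estimates, local and global, are read off from the balance law of this majorant.
\item \emph{A macroscopic fixed point.} The unknown is the pair of density and momentum, for all times at once. The only constraints are the bounds on mass and energy.
\item \emph{Shrinking intervals.} We view a state as the interval between its Riemann invariants. The relative kinetic entropy of two states does not increase when the intervals shrink to their intersection. It is therefore nonnegative, and this is all the entropy theory we need.
\end{enumerate}
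Apart from the Schauder--Tychonoff theorem, we quote only the averaging lemma, Murat's lemma and the compensated compactness theorem for isentropic gas. They are stated in the Appendix. The proof in \cite{Ho} rests on the same results, and none of them concerns the BGK model or the junction.

\medskip
Several ideas are taken from earlier work. The combination of a fixed point theorem with velocity averaging for BGK equations goes back to Perthame \cite{Pe}. Jensen's inequality in the characteristics formula is used for integrated estimates in \cite{BB00,Ho}; our change is to keep it as a pointwise comparison. The description of invariant domains by entropies comes from \cite{BB02a,Ho}, and the passage to the limit in the boundary fluxes from \cite{BB02b,Ho}. The relation between derivatives of the Maxwellian and eigenvectors in Lemma \ref{lem:kernel} underlies Bouchut's construction \cite{Bo99}; see also \cite{Se}. Proposition \ref{prop:subdiff} and Corollary \ref{cor:convex}(i),(ii) are results of \cite{BB02a}, for which we give direct proofs.

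\medskip
Section \ref{sec:main} contains the statements. Section \ref{sec:model} treats the kinetic entropies and Section \ref{sec:bgk} the BGK equation. The maximum principle follows in Section \ref{sec:max} and the limit in Section \ref{sec:limit}. We do not revisit the examples and extensions in \cite{Ho}.

\medskip
We write $\R_\pm$ for the open half-lines, $Q=\R_+\times\R_+$ and $Q_T=(0,T)\times\R_+$ for sets of points $(t,x)$, and $\av{w}=\int_\R w\dd\xi$. The space $L^1_\mu$ is $L^1$ with the weight $|\xi|$. The class $\mathcal S$ consists of the convex functions $S\in C^1(\R)$ with $|S(v)|\le B(1+v^2)$ for some $B$.

\section{Main Results}\label{sec:main}
Let $\kappa>0$ and $1<\gamma<3$. The pipelines $i=1,\dots,d$ are half-lines with cross-sections $A^i>0$ which meet at $x=0$. In each of them the state $U=(\rho,\rho u)$ takes values in the convex cone
\[
D=\{(f_0,f_1)\in\R^2:\ f_0>0\}\cup\{0\}.
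\]
It is an \emph{entropy solution} if, in the sense of distributions in $Q$,
\begin{equation}\label{eq:euler}
\begin{gathered}
\partial_t\rho+\partial_x(\rho u)=0,\qquad \partial_t(\rho u)+\partial_x(\rho u^2+\kappa\rho^\gamma)=0,\\
\partial_t\eta_S(U)+\partial_xG_S(U)\le0\quad\text{for all }S\in\mathcal S.
\end{gathered}
\end{equation}
The entropy pairs $(\eta_S,G_S)$, the Maxwellian $M$ and the kinetic entropies $H_S(f,\xi)$ are defined in Section \ref{sec:model}. In particular $H_1=f_0$ is the mass and $H=H_{v^2/2}\ge0$ is the kinetic energy. We often omit the argument $\xi$.

For $\epsilon>0$, the BGK problem for $f^i(t,x,\xi)\in D$ is
\begin{equation}\label{eq:bgk}
\begin{cases}
\partial_tf^i+\xi\partial_xf^i=\big(M(\av{f^i},\xi)-f^i\big)/\epsilon,&(t,x)\in Q,\ \xi\in\R,\\
f^i(0,x,\xi)=f^{0,i}(x,\xi),&x>0,\ \xi\in\R,\\
f^i(t,0,\xi)=\Psi^i[t,f(t,0,\cdot)|_{\R_-}](\xi),&t>0,\ \xi>0.
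\end{cases}
\end{equation}
Throughout the paper we assume that
\begin{equation}\label{eq:data}
f^{0,i}\in L^1(\R_+\times\R,D),\qquad H(f^{0,i})\in L^1(\R_+\times\R),
\end{equation}
and that the coupling function $\Psi\colon\R_+\times L^1_\mu(\R_-,D)^d\to L^1_\mu(\R_+,D)^d$ induces, for every $T>0$, a continuous map
\begin{equation}\label{eq:cont}
L^1_\mu((0,T)\times\R_-,D)^d\to L^1_\mu((0,T)\times\R_+,D)^d,\qquad g\mapsto\Psi[t,g(t,\cdot)](\xi).
\end{equation}
The remaining hypotheses all have the following form. Given nonnegative $S^1,\dots,S^d\in\mathcal S$ and $0\le b\in L^1_{\rm loc}([0,\infty))$, we ask that for a.e.\ $t$ and all $g\in L^1_\mu(\R_-,D)^d$
\begin{equation}\label{eq:junction}
\sum_{i=1}^dA^i\int_0^\infty|\xi|\,H_{S^i}(\Psi^i[t,g])\dd\xi\le\sum_{i=1}^dA^i\int_{-\infty}^0|\xi|\,H_{S^i}(g^i)\dd\xi+b(t).
\end{equation}

\begin{theorem}[{\cite[Theorem 2.1]{Ho}}]\label{thm:bgk}
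Suppose that \eqref{eq:junction} holds for $S^i=1$ with $b=b_0$, and for $S^i=v^2/2$ with $b=b_H$. Then \eqref{eq:bgk} has a solution such that, for every $T>0$,
\begin{gather}
f^i\in C([0,\infty)_t,L^1(\R_+\times\R))\cap C([0,\infty)_x,L^1_\mu((0,T)\times\R)),\label{eq:class1}\\
f^i(t,\cdot,\cdot)\in D\text{ a.e.\ for each }t\ge0,\qquad H(f^i)\in L^\infty((0,T),L^1(\R_+\times\R)).\label{eq:class2}
\end{gather}
It satisfies $\partial_t\av{f^i}+\partial_x\av{\xi f^i}=0$ and, for all $t\ge0$,
\begin{align}
\sum_iA^i\int_0^\infty\av{f^i_0(t)}\dd x&\le\sum_iA^i\int_0^\infty\av{f^{0,i}_0}\dd x+\int_0^tb_0\dd s,\label{eq:mass}\\
\sum_iA^i\int_0^\infty\av{H(f^i(t))}\dd x&\le\sum_iA^i\int_0^\infty\av{H(f^{0,i})}\dd x+\int_0^tb_H\dd s.\label{eq:energy}
\end{align}
If \eqref{eq:junction} is an equality for $S^i=1$, then so is \eqref{eq:mass}.
\end{theorem}

By \eqref{eq:energy} one may take $T=\infty$ in \eqref{eq:class2} when $b_H$ is integrable. In \cite{Ho} this bound is written with $T=\infty$, but in general it has to be read locally in time; see Remark \ref{rem:growth}.

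For the limit $\epsilon\to0$ we fix bounded intervals $I^i=[\omega^i_{\min},\omega^i_{\max}]$ of positive length. Let $\omega(U)$ and $\omega(f,\xi)$ be the intervals between the macroscopic and between the kinetic Riemann invariants (Section \ref{sec:model}), and put
\begin{gather*}
\tilde D^i=\{U\in D:\ U=0\text{ or }\omega(U)\subset I^i\},\qquad
\tilde D^i_\xi=\{f\in D:\ f=0\text{ or }\omega(f,\xi)\subset I^i\},\\
S^i_\omega(v)=(v-\omega^i_{\max})_+^2+(\omega^i_{\min}-v)_+^2.
\end{gather*}

\begin{theorem}[{\cite[Theorem 2.2]{Ho}}]\label{thm:limit}
Suppose that $f^{0,i}\in\tilde D^i_\xi$ a.e.\ and that \eqref{eq:junction} holds for $S^i=S^i_\omega$ with $b=0$. Let $f_\epsilon$ be any solutions of \eqref{eq:bgk} in the class \eqref{eq:class1}--\eqref{eq:class2}, for instance those of Theorem \ref{thm:bgk}. Then $U^i_\epsilon=\av{f^i_\epsilon}$ is bounded in $L^\infty(Q)$ uniformly in $\epsilon$. Every sequence $\epsilon\to0$ has a subsequence with the following properties.
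\begin{enumerate}[label=(\roman*)]
\item $U^i_\epsilon$ converges a.e.\ to an entropy solution $U^i$ with values in $\tilde D^i$ and initial data $\av{f^{0,i}}$.
\item For every $S\in\mathcal S$, the flux $G_S(U^i)$ has a weak trace at $x=0$, and
\begin{equation}\label{eq:trace}
\overline{G_S(U^i)}(t,0)\le\psi^i_S(t):=\operatorname*{w*-lim}_{\epsilon\to0}\,\av{\xi H_S(f^i_\epsilon)}(t,0)\quad\text{for a.e.\ }t>0.
\end{equation}
Both sides belong to $L^\infty(\R_+)$, and they are equal if $S$ is affine.
\end{enumerate}
\end{theorem}

\begin{corollary}[{\cite[Corollary 2.1]{Ho}}]\label{cor:gamma}
In the setting of Theorem \ref{thm:limit}, let $S_l\in\mathcal S$ and $i_l\in\{1,\dots,d\}$ for $l=1,\dots,k$. Let $\Gamma[t,\cdot]\colon\R^k\to\R$ be bounded on compact sets uniformly in $t$, and nondecreasing in each argument for which $S_l$ is not affine. Then, for a.e.\ $t$,
\[
\Gamma\big[t,\big(\overline{G_{S_l}(U^{i_l})}(t,0)\big)_l\big]\le\Gamma\big[t,\big(\psi^{i_l}_{S_l}(t)\big)_l\big]\le C,
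\]
where $C$ is the same for all initial data with values in the sets $\tilde D^i_\xi$.
\end{corollary}

\section{Basic Properties of the BGK Model}\label{sec:model}
The constants of the model are
\[
\theta=\frac{\gamma-1}2,\quad\lambda=\frac{1-\theta}{2\theta}>0,\quad a_\gamma=\frac{\sqrt{\gamma\kappa}}\theta,\quad J_\lambda=\int_{-1}^1(1-z^2)^\lambda\dd z,\quad c=\frac{a_\gamma^{-1/\theta}}{J_\lambda}.
\]
We represent a state $U=(\rho,\rho u)$ by the interval
\[
\omega=\omega(U)=[\omega_1,\omega_2]=[u-r,u+r],\qquad r=a_\gamma\rho^\theta.
\]
Every one-point interval represents the vacuum $U=0$. With $\alpha=\xi-\omega_1$ and $\beta=\omega_2-\xi$, the Maxwellian and the entropy pairs are
\[
M(\omega,\xi)=\chi\cdot\big(1,(1-\theta)u+\theta\xi\big),\qquad\chi=c\,\alpha_+^\lambda\beta_+^\lambda,\qquad(\eta_S,G_S)=\int_\R S(v)M(\omega,v)\dd v.
\]
We also write $M(U,\xi)$. This is continuous in $U\in D$, including at $U=0$, since $|M|\le cr^{2\lambda}(1+|\xi|+r)$. The substitution $v=u+rz$ gives $\av M=U$ and $\av{\xi M}=(\rho u,\rho u^2+\kappa\rho^\gamma)$, and shows that $\eta=\eta_{v^2/2}$ is the energy $\rho u^2/2+\kappa\rho^\gamma/(\gamma-1)$.

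If $f_0>0$, there is exactly one interval $\omega=\omega(f,\xi)$ with $M(\omega,\xi)=f$. It is given by $(1-\theta)u+\theta\xi=f_1/f_0$ and $r^2=(\xi-u)^2+(f_0/c)^{1/\lambda}$, and it contains $\xi$ in its interior. The kinetic entropies are
\[
H_S(f,\xi)=\int_\R\Phi(\omega(f,\xi),\xi,v)\,S(v)\dd v,\qquad H_S(0,\xi)=0.
\]
The kernel vanishes unless $\xi,v\in(\omega_1,\omega_2)$. In that case it is positive, symmetric in $(\xi,v)$, and equal to
\[
\Phi(\omega,\xi,v)=\frac{(1-\theta)^2}\theta\frac c{J_\lambda}\int_{|\xi-v|}^Y\big(y^2-(\xi-v)^2\big)^{\lambda-1}\dd y,\qquad Y=r-\frac{(\xi-u)(v-u)}r.
\]
This is the kernel of \cite{BB02a,Ho}, with the variable of integration multiplied by $|\xi-v|$.

We will use three measures on $(-1,1)$:
\[
\mathrm d\nu=\frac{(1-z^2)^\lambda}{J_\lambda}\dd z,\qquad\mathrm d\nu_1=\frac{1-\theta}{1+z}\dd\nu,\qquad\mathrm d\nu_2=\frac{1-\theta}{1-z}\dd\nu.
\]
All have mass one, because $J_\lambda=(1-\theta)J_{\lambda-1}$. From $(1-z)\dd\nu_2=(1-\theta)\dd\nu$ we get $\int z\dd\nu_2=\int z^2\dd\nu_2=\theta$. We write $\partial_2$ for $\partial/\partial\omega_2$ with $\omega_1$ and $\xi$ fixed. Note that $\partial_2\chi\ge0$.

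\begin{lemma}\label{lem:kernel}
Let $S$ be continuous. Then $H_S(M(\omega,\xi),\xi)$ is continuous in $\omega_2$, and for $\omega_2\ne\xi$
\begin{equation}\label{eq:deriv}
\partial_2M=\partial_2\chi\cdot(1,u+\theta r),\qquad\partial_2H_S(M)=\partial_2\chi\int S(u+rz)\dd\nu_2.
\end{equation}
Moreover $\av{H_S(M)}=\eta_S$, $\av{\xi H_S(M)}=G_S$, $H_1=f_0$, $H_v=f_1$, and
\begin{equation}\label{eq:H}
H(f,\xi)=\frac\theta2\xi^2f_0+\frac{(f_1-\theta\xi f_0)^2}{2(1-\theta)f_0}+\frac{\theta\lambda}{2(\lambda+1)}f_0\Big(\frac{f_0}c\Big)^{1/\lambda}\qquad(f_0>0).
\end{equation}
\end{lemma}
\begin{proof}
Both $M$ and $H_S(M)$ vanish unless $\omega_1<\xi<\omega_2$, so we consider this case. The first identity in \eqref{eq:deriv} follows from $(1-\theta)\chi=2\theta\beta\,\partial_2\chi$. For $v=u+rz$ with $|z|<1$ we have, holding $v$ fixed,
\[
Y^2-(\xi-v)^2=\alpha\beta(1-z^2),\qquad\partial_2Y=\frac{\alpha(1+z)}{2r}.
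\]
Hence, for $v\neq\xi$, the kernel tends to $0$ as $\omega_2\downarrow\max(\xi,v)$, and
\[
\partial_2\Phi=c\lambda\alpha^\lambda\beta^{\lambda-1}\cdot\frac{1-\theta}{rJ_\lambda}(1+z)^\lambda(1-z)^{\lambda-1},\qquad\text{that is,}\qquad\partial_2\Phi\dd v=\partial_2\chi\dd\nu_2(z).
\]
By Fubini's theorem, $H_S(M)$ is the integral of $\partial_2\chi\int S(u+rz)\dd\nu_2$ with respect to the right endpoint, from $\xi$ to $\omega_2$. This proves the continuity and \eqref{eq:deriv}.

For $S=1$ and $S=v$, comparing the two identities in \eqref{eq:deriv} gives $H_1=f_0$ and $H_v=f_1$. At $f=M$, the right side of \eqref{eq:H} equals $\frac\chi2\big(\theta\xi^2+(1-\theta)u^2+\frac{\theta\lambda}{\lambda+1}\alpha\beta\big)$. It vanishes at $\omega_2=\xi$ and has the derivative
\[
\frac{\partial_2\chi}2\big(\theta\xi^2+(1-\theta)u^2+\theta\alpha\beta+2\theta u\beta\big)=\frac{\partial_2\chi}2\big(u^2+2\theta ur+\theta r^2\big)=\partial_2H_{v^2/2}(M).
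\]
This proves \eqref{eq:H}. Finally, the symmetry of $\Phi$ gives $\int(1,\xi)\Phi\dd\xi=M(\omega,v)$, and the two moments of $H_S(M)$ follow.
\end{proof}

Since $\Phi\ge0$, the lemma implies
\begin{equation}\label{eq:HSbound}
|H_S(f,\xi)|\le f_0\max_{\omega(f,\xi)}|S|,\qquad\text{and}\qquad|H_S|\le B(f_0+2H)\quad\text{for }S\in\mathcal S.
\end{equation}
By \eqref{eq:H}, $H$ controls $\xi^2f_0$, $f_1^2/f_0$ and $f_0^{1+1/\lambda}$. Young's inequality therefore gives
\begin{equation}\label{eq:coercive}
(1+|\xi|)|f|+|f|^p\le C\big(f_0+H(f,\xi)\big),\qquad p=\frac{2\lambda+2}{2\lambda+1}>1.
\end{equation}

For $S\in C^1$, an integration by parts shows that $\int S(u+rz)\dd(\nu_2-\nu_1)=2\theta r\int S'(u+rz)\dd\nu$. So every interval $\omega$ determines an affine function $\ell_\omega(v)=T_S(\omega)\cdot(1,v)$ with
\begin{equation}\label{eq:ell}
\ell_\omega'=\int S'(u+rz)\dd\nu,\quad\ell_\omega(u-\theta r)=\int S(u+rz)\dd\nu_1,\quad\ell_\omega(u+\theta r)=\int S(u+rz)\dd\nu_2.
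\end{equation}
The vector $T_S(\omega)$ is continuous on $\{\omega_1\le\omega_2\}$.

\begin{proposition}[Subdifferential inequality]\label{prop:subdiff}
For $S\in\mathcal S$, $f\in D$, $\xi\in\R$ and every interval $\omega^*$,
\[
R_S(f,\omega^*,\xi):=H_S(f,\xi)-H_S(M(\omega^*,\xi),\xi)-T_S(\omega^*)\cdot\big(f-M(\omega^*,\xi)\big)\ge0.
\]
\end{proposition}
\begin{proof}
By mollification we may assume $S\in C^2$. Fix $\xi$, write $f=M=M(\omega,\xi)$, and regard $R_S$ as a function of the two intervals. A star marks quantities that belong to $\omega^*$. We first show that $R_S$ is nondecreasing in the larger of the two right endpoints. By Lemma \ref{lem:kernel} it suffices to check the sign of the derivative when that endpoint differs from $\xi$.

\emph{Case 1: $\omega_2>\omega_2^*$.} Put $\tilde S=S-\ell_{\omega^*}$, $v=u+rz$ and $v^*=u^*+r^*z$. By \eqref{eq:deriv}, $\partial_2R_S=\partial_2\chi\int\tilde S(v)\dd\nu_2$. Since $v-v^*=\omega_2-\omega_2^*-(r-r^*)(1-z)$ and $\tilde S$ is convex,
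\[
\int\tilde S(v)\dd\nu_2\ge\int\tilde S(v^*)\dd\nu_2-(1-\theta)(r-r^*)\int\tilde S'(v^*)\dd\nu+(\omega_2-\omega_2^*)\int\tilde S'(v^*)\dd\nu_2.
\]
The first two integrals on the right vanish by \eqref{eq:ell}. The last one is nonnegative by Chebyshev's integral inequality: $\tilde S'(v^*)$ and $\mathrm d\nu_2/\mathrm d\nu$ are nondecreasing in $z$, and the former has $\nu$-mean zero.

\emph{Case 2: $\omega_2^*>\omega_2$.} By \eqref{eq:deriv} and \eqref{eq:ell} we have $\partial_2H_S(M)=T_S\cdot\partial_2M$ at every interval. Thus
\[
\partial R_S/\partial\omega_2^*=(\partial_2T_S)(\omega^*)\cdot(M^*-M).
\]
Differentiating the second identity in \eqref{eq:ell} gives
\[
\partial_2T_S\cdot(1,u-\theta r)+\frac{1-\theta}2\ell_\omega'=\int\frac{1+z}2S'(u+rz)\dd\nu_1=\frac{1-\theta}2\ell'_\omega.
\]
Hence $\partial_2T_S=(\partial_2\ell_\omega')\,n$ with $n=(\theta r-u,1)$, and $\partial_2\ell_\omega'\ge0$ because $S''\ge0$. It remains to see that $n^*\cdot M\le n^*\cdot M^*$. In the present case $\beta\le\beta^*$ and $2(u-u^*)\le\alpha^*-\alpha$. With Young's inequality we obtain
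\[
n^*\cdot M=\theta\chi\big(\alpha^*+2\lambda(u-u^*)\big)\le\theta c\,\beta_+^\lambda\alpha_+^\lambda\big((\lambda+1)\alpha^*-\lambda\alpha\big)\le\theta c\,(\beta^*_+)^\lambda(\alpha^*_+)^{\lambda+1}=n^*\cdot M^*.
\]

\emph{Conclusion.} Lowering the larger right endpoint does not increase $R_S$. Reflecting $\xi$, both intervals and the argument of $S$ leaves $R_S$ unchanged, so raising the smaller left endpoint does not increase it either. If the intervals meet, these two moves turn both into $\omega\cap\omega^*$. If they are disjoint, the moves shrink each of them to a point. In both final positions $R_S=0$.
\end{proof}

\begin{corollary}\label{cor:convex}
Let $S\in\mathcal S$.
\begin{enumerate}[label=(\roman*)]
\item If $w$ is $D$-valued and integrable for a probability measure $\pi$, then $\bar w=\int w\dd\pi$ lies in $D$ and $H_S(\bar w,\xi)\le\int H_S(w,\xi)\dd\pi$.
\item If $f\in L^1(\R,D)$, then $\av f\in D$ and $\eta_S(\av f)\le\av{H_S(f)}$.
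\item For a compact interval $I$ and $\delta>0$ there is $C_\delta$ such that
\[
|f-M(\omega^*,\xi)|\le\delta+C_\delta R_{v^2/2}(f,\omega^*,\xi)\qquad\text{if }f=M(\omega,\xi),\quad\omega,\omega^*\subset I,\quad\xi\in I.
\]
\end{enumerate}
\end{corollary}
\begin{proof}
If the first component of a $D$-valued function has integral zero, the function vanishes a.e., and (i), (ii) are trivial. Otherwise integrate $R_S\ge0$, with $\omega^*=\omega(\bar w,\xi)$ for (i) and $\omega^*=\omega(\av f)$ for (ii).

By \eqref{eq:H}, the nonnegative function $R_{v^2/2}(\cdot,\omega^*,\xi)$ is strictly convex on $D$, so $M(\omega^*,\xi)$ is its only zero. At $f=M(\omega,\xi)$ it is continuous in $(\omega,\omega^*,\xi)$. It is therefore bounded away from zero on the compact set of triples in (iii) with $|f-M(\omega^*,\xi)|\ge\delta$.
\end{proof}

\section{Solution to the BGK Model}\label{sec:bgk}
In this section $\epsilon$ is fixed. We start with the linear equation.

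\begin{lemma}\label{lem:linear}
Let $w^0\in L^1(\R_+\times\R)$, and let $w^b\in L^1_\mu((0,T)\times\R_+)$ and $h\in L^1(Q_T\times\R)$ for all $T$. The problem
\[
\partial_tw+\xi\partial_xw=(h-w)/\epsilon,\qquad w|_{t=0}=w^0,\qquad w|_{x=0,\,\xi>0}=w^b
\]
has a unique solution $w=L(w^0,w^b,h)$ with the regularity \eqref{eq:class1}. On each slice $t=\mathrm{const}\geq 0$ or $x=\mathrm{const}\geq 0$ it is given a.e.\ by
\begin{equation}\label{eq:duhamel}
w(t,x,\xi)=e^{-\tau/\epsilon}w^{\rm in}(t-\tau,x-\tau\xi,\xi)+\frac1\epsilon\int_0^\tau e^{-s/\epsilon}h(t-s,x-s\xi,\xi)\dd s.
\end{equation}
Here $\tau=t$ and $w^{\rm in}=w^0$ if $x>t\xi$, while $\tau=x/\xi$ and $w^{\rm in}=w^b$ if $x<t\xi$. With the data restricted to $t<T$,
\begin{equation}\label{eq:L1}
\max\Big\{\sup_{t\le T}\|w(t)\|_{L^1},\ \sup_{x\ge0}\|w(\cdot,x,\cdot)\|_{L^1_\mu((0,T)\times\R)}\Big\}\le\|w^0\|_{L^1}+\|w^b\|_{L^1_\mu}+\frac1\epsilon\|h\|_{L^1}.
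\end{equation}
For $\varphi\in C^1_c([0,\infty)^2)$, and also for $\varphi=1$,
\begin{equation}\label{eq:green}
\Big[\int_0^\infty\av w\varphi\dd x\Big]_{t=0}^{t=T}=\iint_{Q_T}\Big(\av w\partial_t\varphi+\av{\xi w}\partial_x\varphi+\frac{\av{h-w}}\epsilon\varphi\Big)\dd x\dd t+\int_0^T(\av{\xi w}\varphi)(t,0)\dd t.
\end{equation}
\end{lemma}
\begin{proof}
Define $w$ by \eqref{eq:duhamel}. Integration and a change of variables give \eqref{eq:L1}. If the data are smooth and compactly supported in their open domains, then $w$ is a classical solution and \eqref{eq:green} is an integration by parts. The general case follows from \eqref{eq:L1} by density. A solution with zero data vanishes, since $e^{t/\epsilon}w$ is then constant along almost every characteristic.
\end{proof}

The weights in \eqref{eq:duhamel} are positive and have total mass one. Thus $w$ is an average of its data, taken at fixed $\xi$. For $\xi<0$ this average does not involve $w^b$.

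Let $U\colon Q\to D^d$ satisfy $\rho^i,\eta(U^i)\in L^1(Q_T)$ for all $T$. Then $M(U^i)\in L^1(Q_T\times\R)$ by \eqref{eq:coercive}. We define $f=F(U)$ by
\[
g^i=L(f^{0,i},0,M(U^i))|_{x=0,\,\xi<0},\qquad f^{b,i}=\Psi^i[t,g(t,\cdot)],\qquad f^i=L(f^{0,i},f^{b,i},M(U^i)).
\]
These functions are $D$-valued, and $g$ is the trace of $f$ for $\xi<0$. A function in the class \eqref{eq:class1}--\eqref{eq:class2} solves \eqref{eq:bgk} if and only if $f=F(\av f)$. Here $F(\av f)$ is defined because of Corollary \ref{cor:convex}(ii).

Let $f=F(U)$, and let $S\in\mathcal S$ be such that $H_S(f^{b,i})\in L^1_\mu$ on bounded time intervals. We define the \emph{majorant}
\begin{equation}\label{eq:E}
E^i_S=L\big(H_S(f^{0,i}),\,H_S(f^{b,i}),\,H_S(M(U^i))\big).
\end{equation}
Its other two data are integrable by \eqref{eq:HSbound}. Corollary \ref{cor:convex}(i), applied to the average \eqref{eq:duhamel}, gives the first of the inequalities
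\begin{equation}\label{eq:compare}
H_S(f^i)\le E^i_S\quad\text{a.e.\ on every slice},\qquad\av{\xi E^i_S}(t,0)\le\av{\xi H_S(f^i)}(t,0)\quad\text{for a.e.\ }t.
\end{equation}
The second follows from the first, which is an equality for $x=0$, $\xi>0$.

\begin{lemma}\label{lem:bound}
Suppose that \eqref{eq:junction} holds for $S^1,\dots,S^d$ and $b$. Put
\[
N(V)=\sum_iA^i\int_0^\infty\eta_{S^i}(V^i)\dd x,\qquad\bar e(t)=\sum_iA^i\int_0^\infty\av{H_{S^i}(f^{0,i})}\dd x+\int_0^tb\dd s.
\]
Let $f=F(U)$, and assume either that $N(U(t))\le\bar e(t)$ for a.e.\ $t$, or that $U=\av f$. Then
\[
N(\av{f(t)})\le\sum_iA^i\int_0^\infty\av{H_{S^i}(f^i(t))}\dd x\le\bar e(t)\qquad\text{for all }t\ge0.
\]
\end{lemma}
\begin{proof}
For $\xi<0$, the majorant and the first inequality in \eqref{eq:compare} do not involve $f^b$. Hence $H_{S^i}(g^i)\in L^1_\mu$ on bounded time intervals. By \eqref{eq:junction} the same holds for $H_{S^i}(f^{b,i})$, so $E^i_{S^i}$ is defined for all $\xi$. Corollary \ref{cor:convex}(ii) and \eqref{eq:compare} give
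\[
N(\av{f(t)})\le\sum_iA^i\int_0^\infty\av{H_{S^i}(f^i(t))}\dd x\le e(t):=\sum_iA^i\int_0^\infty\av{E^i_{S^i}(t)}\dd x.
\]
By \eqref{eq:green} with $\varphi=1$, the function $e$ is locally absolutely continuous. By \eqref{eq:compare} and \eqref{eq:junction}, the total boundary flux is at most $b$. Therefore
\[
(e-\bar e)'\le\big(N(U)-e\big)/\epsilon.
\]
Under either assumption $N(U)\le\max(e,\bar e)$, so $(e-\bar e)'\le0$ a.e.\ on $\{e>\bar e\}$. Since $e(0)=\bar e(0)$, we conclude that $e\le\bar e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bgk}]
Let $K$ be the set of $D^d$-valued $U\in L^1_{\rm loc}(Q)$ with $N(U(t))\le\bar e(t)$ for a.e.\ $t$, both for the mass ($S^i=1$, $b=b_0$) and for the energy ($S^i=v^2/2$, $b=b_H$). It contains $0$. It is convex and closed, because $\eta$, extended by $+\infty$ outside $D$, is convex and lower semicontinuous. By Lemma \ref{lem:bound}, $P(U)=\av{F(U)}$ maps $K$ into $K$. The same lemma and \eqref{eq:coercive} give
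\begin{equation}\label{eq:unif}
\iint_{Q_T}\av{(1+|\xi|)|w|+|w|^p}\dd x\dd t\le C_T\qquad\text{for }w=M(U^i)\text{ and }w=F^i(U),\quad U\in K.
\end{equation}
In particular, the velocities $|\xi|>\Lambda$ contribute at most $C_T/\Lambda$ to the $L^1$ norm of $w$.

\emph{Compactness.} By \eqref{eq:unif}, both $F(U)$ and $(\partial_t+\xi\partial_x)F(U)$ are bounded in $L^p(Q_T\times\R)$. Theorem \ref{thm:averaging} and the bound on large velocities show that $P(K)$ is relatively compact in $L^1_{\rm loc}(Q)$.

\emph{Continuity.} Let $U_n\to U$ in $K$. It suffices to prove $P(U_n)\to P(U)$ along a subsequence, so we may assume that $U_n\to U$ a.e. Then $M(U_n)\to M(U)$ a.e. For $T,X>0$, the set $\Omega=\{0<t<T,\ 0<x<X+T|\xi|\}$ has bounded intersection with each strip $|\xi|\le\Lambda$. So \eqref{eq:unif} and Vitali's theorem give $M(U_n)\to M(U)$ in $L^1(\Omega)$. For $t<T$ and $x<X$, formula \eqref{eq:duhamel} uses the source only on $\Omega$. Thus \eqref{eq:L1} gives $g_n\to g$ in $L^1_\mu$, and \eqref{eq:cont} gives $f^b_n\to f^b$ in $L^1_\mu$. A second use of \eqref{eq:L1} gives $F(U_n)\to F(U)$ in $L^1((0,T)\times(0,X)\times\R)$.

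By the Schauder--Tychonoff theorem in the Fr\'echet space $L^1_{\rm loc}(Q)$, the map $P$ has a fixed point $U\in K$. Then $f=F(U)$ solves \eqref{eq:bgk}, and \eqref{eq:class1}--\eqref{eq:energy} follow from Lemmas \ref{lem:linear} and \ref{lem:bound}. Since $\av{M(U^i)-f^i}=0$, identity \eqref{eq:green} for $w=f^i$ yields the equation for the moments. With $\varphi=1$ it yields the case of equality in \eqref{eq:mass}.
\end{proof}

\section{Maximum Principle}\label{sec:max}
\begin{proposition}\label{prop:max}
Under the assumptions of Theorem \ref{thm:limit}, $U^i_\epsilon\in\tilde D^i$ a.e. The functions $f^i_\epsilon$ and $M(U^i_\epsilon)$ and the trace $f^i_\epsilon|_{x=0}$ take values in $\tilde D^i_\xi$ a.e.
\end{proposition}
\begin{proof}
The function $S^i_\omega\in\mathcal S$ vanishes on $I^i$ and is positive elsewhere. By the positivity of $\chi$ and $\Phi$, the sets $\tilde D^i$ and $\tilde D^i_\xi$ are the zero sets of the nonnegative functions $\eta_{S^i_\omega}$ and $H_{S^i_\omega}(\cdot,\xi)$. Lemma \ref{lem:bound} applies with $\bar e=0$ and gives the assertions on $U_\epsilon$ and $f_\epsilon$. The assertion on $M(U_\epsilon)$ follows because $\omega(M(U,\xi),\xi)=\omega(U)$ whenever $M(U,\xi)\ne0$. For $\xi<0$ the majorant $E^i_{S^i_\omega}$ now has zero data, so $H_{S^i_\omega}(g^i)=0$ by \eqref{eq:compare}. Finally, \eqref{eq:junction} gives $H_{S^i_\omega}(f^{b,i})=0$.
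\end{proof}

Every $w\in\tilde D^i_\xi$ has the form $M(\omega,\xi)$ with $\omega\subset I^i$. So, by \eqref{eq:HSbound},
\begin{equation}\label{eq:Linfty}
|w|\le C\,\mathbf 1_{I^i}(\xi),\qquad|H_S(w,\xi)|\le C\max_{I^i}|S|\;\mathbf 1_{I^i}(\xi),
\end{equation}
where $C$ depends only on $\gamma$, $\kappa$ and $I^i$. In particular $U^i_\epsilon$ is bounded uniformly in $\epsilon$.

\begin{remark}
The assumptions of Theorem \ref{thm:limit} on $f^0$ and $\Psi$ already imply that solutions $f_\epsilon$ exist. To see this, add the closed convex constraint $U^i\in\tilde D^i$ to the definition of $K$. It is preserved by Lemma \ref{lem:bound}. As above, it forces $f^{b,i}\in\tilde D^i_\xi$. Hence, for all traces $g$ that occur, \eqref{eq:junction} holds for mass and energy with constant $b_0$ and $b_H$.
\end{remark}

\begin{remark}\label{rem:growth}
Take $d=1$, $f^0=0$ and $\Psi[t,g]=M(\omega,\cdot)$ with $\omega=I^1=[1,2]$. The hypotheses of both theorems hold, with constant $b_0$ and $b_H$. By Proposition \ref{prop:max}, only velocities in $[1,2]$ occur. So the mass grows linearly in $t$, and $H\ge\theta f_0/2$. Thus \eqref{eq:class2} can fail for $T=\infty$.
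\end{remark}

\section{Relaxation to the Macroscopic Limit}\label{sec:limit}
We now prove Theorem \ref{thm:limit}. The coupling function plays no further role, so we fix one pipeline and drop the index $i$. Put $M_\epsilon=M(U_\epsilon)$ and $\omega_\epsilon=\omega(U_\epsilon)\subset I$, where the vacuum is represented by a fixed point of $I$.

The boundary flux $\psi_{S,\epsilon}(t)=\av{\xi H_S(f_\epsilon)}(t,0)$ is linear in $S$, and $|\psi_{S,\epsilon}|\le C\max_I|S|$ by \eqref{eq:Linfty}. Since $C(I)$ is separable, we can pass to one subsequence along which $\psi_{S,\epsilon}$ has a weak-$*$ limit $\psi_S\in L^\infty(\R_+)$ for every $S$.

\subsection{Interior Relaxation}
For $S\in\mathcal S$, let $E_{S,\epsilon}$ be the majorant \eqref{eq:E} of $f_\epsilon=F(U_\epsilon)$. Its data satisfy \eqref{eq:Linfty}. Hence it is well defined, bounded uniformly in $\epsilon$, and zero for $\xi\notin I$. By \eqref{eq:compare} and Proposition \ref{prop:subdiff},
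\begin{equation}\label{eq:Delta}
\Delta_{S,\epsilon}:=E_{S,\epsilon}-H_S(M_\epsilon)-T_S(\omega_\epsilon)\cdot(f_\epsilon-M_\epsilon)\ge R_S(f_\epsilon,\omega_\epsilon,\xi)\ge0.
\end{equation}
Since $\av{f_\epsilon-M_\epsilon}=0$, we have $\av{\Delta_{S,\epsilon}}=\av{E_{S,\epsilon}-H_S(M_\epsilon)}$. We apply \eqref{eq:green} to $E_{S,\epsilon}$ and use \eqref{eq:compare} at $x=0$. For $0\le\varphi\in C^1_c([0,\infty)^2)$ this gives
\begin{equation}\label{eq:master}
\begin{split}
0\le\frac1\epsilon\iint_Q\av{\Delta_{S,\epsilon}}\varphi\dd x\dd t\le{}&\iint_Q\big(\av{E_{S,\epsilon}}\partial_t\varphi+\av{\xi E_{S,\epsilon}}\partial_x\varphi\big)\dd x\dd t\\
&+\int_0^\infty\av{H_S(f^0)}\varphi(0,x)\dd x+\int_0^\infty\psi_{S,\epsilon}\,\varphi(t,0)\dd t.
\end{split}
\end{equation}
The right side is bounded uniformly in $\epsilon$. Therefore $\Delta_{S,\epsilon}=O(\epsilon)$ in $L^1_{\rm loc}(Q\times\R)$.

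By Corollary \ref{cor:convex}(iii) and \eqref{eq:Delta}, $|f_\epsilon-M_\epsilon|\le\delta+C_\delta\Delta_{v^2/2,\epsilon}$ for every $\delta>0$. So $f_\epsilon-M_\epsilon\to0$ in $L^1_{\rm loc}$. As $T_S(\omega_\epsilon)$ is bounded, the definition of $\Delta_{S,\epsilon}$ then shows that $E_{S,\epsilon}-H_S(M_\epsilon)\to0$ in $L^1_{\rm loc}$ for every $S\in\mathcal S$. These differences are uniformly bounded and vanish for $\xi\notin I$. Hence
\[
Z_{S,\epsilon}:=\big(\eta_S(U_\epsilon)-\av{E_{S,\epsilon}},\ G_S(U_\epsilon)-\av{\xi E_{S,\epsilon}}\big)\to0\quad\text{in }L^2_{\rm loc}(Q).
\]
Integrated in $\xi$, the equation for the majorant reads
\[
\partial_t\eta_S(U_\epsilon)+\partial_xG_S(U_\epsilon)=\operatorname{div}_{t,x}Z_{S,\epsilon}-\av{\Delta_{S,\epsilon}}/\epsilon.
\]
The first term on the right tends to $0$ in $H^{-1}_{\rm loc}$, and the second is bounded in $L^1_{\rm loc}$. By Theorems \ref{thm:murat} and \ref{thm:lps}, a subsequence of $U_\epsilon$ converges a.e.\ to some $U$. The set $\tilde D$ is compact, and $\eta_S,G_S$ are continuous on it. So $U\in\tilde D$ a.e., and \eqref{eq:master} becomes in the limit
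\begin{equation}\label{eq:weak}
\iint_Q\big(\eta_S(U)\partial_t\varphi+G_S(U)\partial_x\varphi\big)\dd x\dd t+\int_0^\infty\av{H_S(f^0)}\varphi(0,x)\dd x+\int_0^\infty\psi_S\,\varphi(t,0)\dd t\ge0.
\end{equation}
For $\varphi$ supported in $Q$ these are the entropy inequalities. Taking $S=\pm1$ and $S=\pm v$, we obtain the weak form of the conservation laws in \eqref{eq:euler} with initial data $\av{f^0}$. This proves part (i).

\subsection{Boundary Relaxation}
Fix $S\in\mathcal S$ and $0\le\phi\in C^1_c(\R_+)$, and put
\[
q(x)=\int_0^\infty G_S(U(t,x))\,\phi(t)\dd t-\int_0^x\!\!\int_0^\infty\eta_S(U(t,y))\,\phi'(t)\dd t\dd y.
\]
With $\varphi=\phi(t)\zeta(x)$ and $0\le\zeta\in C^1_c([0,\infty))$, inequality \eqref{eq:weak} says that
\[
\int_0^\infty q\,\zeta'\dd x+\zeta(0)\int_0^\infty\psi_S\,\phi\dd t\ge0.
\]
Functions $\zeta$ supported in $\R_+$ show that $q$ agrees a.e.\ with a nonincreasing function. Next take $\zeta(0)=1$, replace $\zeta(x)$ by $\zeta(x/\delta)$, and let $\delta\to0$. The second term of $q$ is $O(x)$, so we obtain
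\[
\operatorname*{ess\,lim}_{x\downarrow0}\int_0^\infty G_S(U(t,x))\,\phi(t)\dd t=q(0+)\le\int_0^\infty\psi_S\,\phi\dd t.
\]
Since $G_S(U)$ is bounded, linearity and density show that the limit on the left exists for all $\phi\in L^1(\R_+)$. It is represented by a function $\overline{G_S(U)}(\cdot,0)\in L^\infty(\R_+)$. This is the weak trace, and the last inequality is \eqref{eq:trace}. If $S$ is affine, it also applies to $-S$ and gives equality. Theorem \ref{thm:limit} is proved.\qed

\begin{remark}
In \cite{Ho} the trace is defined by the Gauss--Green formula for $V=(\eta_S(U),G_S(U))$. The two definitions agree. Indeed, let $\zeta$ be smooth and nondecreasing, equal to $0$ near $0$ and to $1$ on $[1,\infty)$. Test the nonnegative measure $-\operatorname{div}V$ with $\varphi(t,x)\zeta(x/\delta)$, where $0\le\varphi\in C^1_c(\R_+\times[0,\infty))$. As $\delta\downarrow0$, monotone convergence gives
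\[
-\iint_Q\varphi\operatorname{div}V=\iint_QV\cdot\nabla\varphi\dd x\dd t+\int_0^\infty\overline{G_S(U)}(t,0)\,\varphi(t,0)\dd t.
\]
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:gamma}]
The first inequality follows from Theorem \ref{thm:limit}(ii) and the monotonicity of $\Gamma$. The second follows from $|\psi^i_S|\le C\max_{I^i}|S|$.
\end{proof}

\section{Appendix}
We state the three compactness results used above. The first is the averaging lemma in $L^p$.

\begin{theorem}[\cite{GLPS,DLM}]\label{thm:averaging}
Let $1<p<\infty$. Suppose that $w_n$ and $\partial_tw_n+\xi\partial_xw_n$ are bounded in $L^p(Q_T\times\R)$ for every $T$. Then $\av{\zeta w_n}$ is relatively compact in $L^1_{\rm loc}(Q)$ for every $\zeta\in C^\infty_c(\R_\xi)$.
\end{theorem}

\begin{theorem}[Murat's lemma \cite{Mu}]\label{thm:murat}
Let $V_n$ be bounded in $L^\infty(Q,\R^2)$. Suppose that $\operatorname{div}V_n$ is the sum of a relatively compact sequence in $H^{-1}_{\rm loc}(Q)$ and a bounded sequence in $L^1_{\rm loc}(Q)$. Then $\operatorname{div}V_n$ is relatively compact in $H^{-1}_{\rm loc}(Q)$.
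\end{theorem}

The last result goes back to DiPerna \cite{Di}. For the whole range $1<\gamma<3$ it is due to Lions, Perthame and Souganidis \cite{LPS}; see also \cite{ChLe} for this formulation.

\begin{theorem}\label{thm:lps}
Let $U_n=(\rho_n,m_n)$ be measurable on $Q$, with $0\le\rho_n\le C$ and $|m_n|\le C\rho_n$. Suppose that $\partial_t\eta_S(U_n)+\partial_xG_S(U_n)$ is relatively compact in $H^{-1}_{\rm loc}(Q)$ for every $S\in C^2(\R)$. Then a subsequence of $U_n$ converges a.e.\ in $Q$.
\end{theorem}

It is enough to check the hypothesis for $S\in\mathcal S$. Only the values of $S$ on a compact interval matter, and there every $C^2$ function is a difference of two elements of $\mathcal S$.

\end{document}
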